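\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\bT}{\mathbf T}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\dfk}{\mathfrak d}
\newcommand{\gfk}{\mathfrak g}
\newcommand{\lfk}{\mathfrak l}
\newcommand{\mfk}{\mathfrak m}
\newcommand{\nfk}{\mathfrak n}
\newcommand{\pfk}{\mathfrak p}
\newcommand{\qfk}{\mathfrak q}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hcal}{\mathcal H}
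\newcommand{\Mcal}{\mathcal M}
\newcommand{\sT}{\mathscr T}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}
\title{Sturm-type bounds for Hecke algebras of Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hecke algebra on Drinfeld modular forms of weight $k\geq2$ and level $\nfk$ over $\FF_q[\theta]$ is generated by the operators $T_\pfk$ with $|\pfk|\leq(k|\nfk|)^{1+o(1)}$. This solves a problem left open by Armana and Wei. The bound is explicit, it holds integrally and modulo every prime, and neither of its two exponents can be lowered. Eigenvalues are determined much sooner: if two systems of eigenvalues are equal, or congruent modulo a prime, at the primes of degree at most $2\log_q(\deg\nfk+\log_qk+2)+13$, then they are so at all but finitely many primes. We also bound the generators of the Hecke algebra on cuspidal harmonic cochains over $\ZZ$. The proofs rest on a family of linear relations: in characteristic $p$, Hecke operators sum to zero over every sufficiently large affine subspace of $\FF_q[\theta]$.
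\end{abstract}

\maketitle

\section*{Introduction}

On a space of classical cusp forms, an explicit finite list of Hecke operators controls all the others.

\begin{thm}[Sturm \cite{Stu}, Agashe--Stein \cite{AS}]\label{thm: classical}
The ring of Hecke operators on $S_k(\Gamma_0(N))$ is spanned over $\ZZ$ by the $T_n$ with $n\leq\frac{k}{12}[\SL_2(\ZZ):\Gamma_0(N)]$.
\end{thm}

This is what makes Hecke algebras, and congruences between eigenforms, computable. Its proof transfers a bound on Fourier coefficients to Hecke operators through the perfect pairing $(f,T)\mapsto a_1(Tf)$.

Armana and Wei \cite{AW} studied the two function field versions of this picture. For harmonic cochains they obtained an analogue of Theorem~\ref{thm: classical} with complex coefficients. For Drinfeld modular forms they bounded the number of $t$-expansion coefficients which determine a form, and pointed out that this yields no generators for the Hecke algebra \cite[Remark~6.5]{AW}. Armana \cite{Ar3} has since proved that, at each prime level of degree at least $5$, the pairing fails to be perfect both for Drinfeld modular forms of weight $2$ and for harmonic cochains over $\ZZ$. The classical argument is therefore unavailable in both cases. In this paper we bound the generators of both Hecke algebras by another method.

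\subsection{Equal characteristic setting}

Let $A:=\FF_q[\theta]$, of characteristic $p$, and let $A_+$ be its set of monic elements. A \emph{prime} is an irreducible element of $A_+$, and $|a|:=q^{\deg a}$. For $\nfk\in A_+$, let $\Gamma_1(\nfk)\subset\GL_2(A)$ be the group of matrices congruent to $\sm1*0*$ modulo $\nfk$. We write $M_{k,\mu}(\Gamma_1(\nfk))$ for the space of Drinfeld modular forms of weight $k$ and type $\mu$, and $\bT_{k,\mu}(\nfk)$ for the $\FF_q$-algebra generated by the Hecke operators $T_\mfk$, $\mfk\in A_+$, on this space. Their normalization is that of \cite{AW}, and the primes dividing $\nfk$ are included. Put
$$
h(k,\nfk):=\deg\nfk+\lceil\log_qk\rceil+1,\qquad B(h):=\big(\lceil\sqrt h\,\rceil+10\big)^2=h+O(\sqrt h).
$$

\begin{thm}\label{thm: A}
Given $k\geq2$, a type $\mu$ and $\nfk\in A_+$, the $\FF_q$-algebra $\bT_{k,\mu}(\nfk)$ is generated by the operators $T_\pfk$ for the primes $\pfk$ with
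$$\deg\pfk\leq B\big(h(k,\nfk)\big).$$
\end{thm}

Thus every $T_\mfk$ is a polynomial in these operators with coefficients in $\FF_q$. The same operators therefore generate the Hecke algebra over $A$ or over $\CC_\infty$, on the forms or the cusp forms for $\Gamma_0(\nfk)$, and on the reduction of any Hecke-stable lattice modulo any ideal. For fixed $q$ the bound reads
$$|\pfk|\leq\big(k\,|\nfk|\big)^{1+o(1)},$$
in close analogy with Theorem~\ref{thm: classical}.

A far smaller set of primes suffices to separate systems of eigenvalues.

\begin{thm}\label{thm: B}
For $i=1,2$, let $k_i\geq2$ and let $\lambda_i:\bT_{k_i,\mu_i}(\nfk_i)\to E$ be a ring homomorphism to a field $E$. Put $h:=\max_ih(k_i,\nfk_i)$. Suppose that $\lambda_1(T_\pfk)=\lambda_2(T_\pfk)$ for all primes $\pfk\nmid\nfk_1\nfk_2$ with
$$\deg\pfk\leq2\log_qh+13.$$
Then $\lambda_1(T_\pfk)=\lambda_2(T_\pfk)$ for every prime $\pfk$, except possibly for primes of degree less than $h$ at which one of the two values is zero.
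\end{thm}

Taking $E=\CC_\infty$ compares eigenforms, and taking $E$ finite compares their reductions modulo a prime. The bound does not depend on the field generated by the eigenvalues. For fixed $q$, the number of primes to be tested is $O((\log(k|\nfk|))^2)$, where $k$ and $|\nfk|$ bound the weights and levels.

\begin{rem}
In Theorem~\ref{thm: A}, neither the exponent of $k$ nor that of $|\nfk|$ can be lowered. For $q>2$, the bound of Theorem~\ref{thm: B} is optimal up to the factor $2$ and the additive constant. See Section~\ref{subsec: optimal}. Our results concern generation as an algebra; we do not claim that the $T_\mfk$ in the same range span the Hecke algebra linearly.
\end{rem}

\subsection{Mixed characteristic setting}

Let $\Hcal_0(\nfk)$ be the space of complex cuspidal harmonic cochains for $\Gamma_0(\nfk)$, which is zero unless $\deg\nfk\geq3$. Let $\TT_\ZZ(\nfk)$ be the ring generated by its Hecke operators. Armana and Wei proved that $\TT_\ZZ(\nfk)\otimes\CC$ is spanned by the $T_\mfk$ with
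$$\deg\mfk\leq b(\nfk):=\deg\nfk-1+2\tau(\nfk).$$
Here $\tau(\nfk)$ is the integer of \cite[Definition~4.6]{AW}. It satisfies $0\leq\tau(\nfk)\leq\deg\nfk-2$, and it vanishes when $\nfk$ has at most $q$ prime factors. Up to a lower order term, the same degree gives generators over $\ZZ$.

\begin{thm}\label{thm: C}
Given $\nfk\in A_+$ of degree at least $3$, put $h:=b(\nfk)+2$. The ring $\TT_\ZZ(\nfk)$ is generated by the $T_\pfk$ with $\deg\pfk\leq B(h)$. Moreover, Theorem~\ref{thm: B} holds with this $h$ for two homomorphisms from $\TT_\ZZ(\nfk)$ to a field of characteristic $p$.
\end{thm}

In particular, a congruence between two eigenforms modulo any ideal can be checked on the primes of degree at most $B(h)$. Away from $p$, Theorem~\ref{thm: C} follows from the method of \cite{AW}. The new case is the prime $p$.

\subsection{The method}

Call a function on $A$ \emph{$h$-balanced} if it sums to zero over every affine $\FF_q$-subspace of dimension $h$. Call a map $\Phi$ from $A$ to a ring \emph{multiplicative} if $\Phi(1)=1$ and $\Phi(ab)=\Phi(a)\Phi(b)$ for all $a,b\in A$. The following relations replace the perfect pairing.

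\begin{thm}\label{thm: D}
For $k\geq2$, the map $\mfk\mapsto T_\mfk$ extends to a multiplicative $h(k,\nfk)$-balanced map $A\to\bT_{k,\mu}(\nfk)$, which sends $\varepsilon\in\FF_q^\times$ to the scalar $\varepsilon^{k-1-\mu}$.
\end{thm}

Theorems~\ref{thm: A} and~\ref{thm: B} follow at once from this and from the next result, in which modular forms do not appear.

\begin{thm}\label{thm: E}
Let $h\geq1$.
\begin{enumerate}
\item Let $\Phi$ be a multiplicative $h$-balanced map from $A$ to a commutative $\FF_p$-algebra. All values of $\Phi$ lie in the ring generated by $\Phi(\FF_q^\times)$ and the $\Phi(\pfk)$ with $\deg\pfk\leq B(h)$.
\item Let $\phi_1,\phi_2$ be multiplicative $h$-balanced maps from $A$ to a field of characteristic $p$, and let $\dfk\in A_+$ have degree at most $2h$. Suppose that $\phi_1(\pfk)=\phi_2(\pfk)$ for all primes $\pfk\nmid\dfk$ with $\deg\pfk\leq2\log_qh+13$. Then $\phi_1(\pfk)=\phi_2(\pfk)$ for every prime $\pfk$ such that $\deg\pfk\geq h$ or $\phi_1(\pfk)\phi_2(\pfk)\neq0$.
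\end{enumerate}
\end{thm}

To prove Theorem~\ref{thm: E}, we describe the points and the tangent vectors of the ring generated by $\Phi(A)$. Points are given by norms of rational functions along Frobenius orbits, and tangent vectors by traces. We separate points by Stepanov's method. For tangent vectors, we cut a Frobenius orbit into about $\sqrt h$ blocks and take finite differences with respect to the lengths of the blocks.

\subsection{Review of previous results}

Apart from computations in particular spaces, we know of no earlier bound for the generators of the Hecke algebra on Drinfeld modular forms. B\"ockle \cite{Bo1,Bo2} attached abelian Galois representations and Hecke characters to Drinfeld eigenforms. His results are the conceptual background of ours, although we do not use them. The factorization in Proposition~\ref{prop: structure}~(1) is a finite field case of a theorem of Djament, Touz\'e and Vespa \cite[Proposition~10.1]{DTV} on multiplicative polynomial maps.

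Armana \cite{Ar1} found weighted sums of Hecke operators which annihilate the first $t$-expansion coefficient. Following Merel \cite{Me}, she also expressed the Hecke action on modular symbols through Heilbronn matrices \cite[Section~6]{Ar2}. Lemma~\ref{lem: Heilbronn} is a variant modulo $p$ of that formula, in which the matrices fill out vector spaces.

In characteristic zero, Deligne deduced from the Riemann hypothesis that systems of Frobenius eigenvalues are separated by places of degree logarithmic in the degree of the conductor (see \cite{EK}). Theorem~\ref{thm: B} has the same shape. Deligne's argument is archimedean, and we use the method of \cite{Ste,Sc} in its place.

\subsection{Content}

Section~\ref{sec: Pre} fixes notations and collects the first properties of balanced functions. Theorem~\ref{thm: E} is proved in Section~\ref{sec: Mult}. In Section~\ref{sec: DMF} we prove Theorem~\ref{thm: D} and discuss optimality. Theorem~\ref{thm: C} is proved in Section~\ref{sec: Har}.

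\section{Preliminaries}\label{sec: Pre}

\subsection{Notations}

Let $K:=\FF_q(\theta)$, $\pi_\infty:=\theta^{-1}$, $O_\infty:=\FF_q[\![\pi_\infty]\!]$ and $K_\infty:=\FF_q(\!(\pi_\infty)\!)$. Let $\CC_\infty$ be a completed algebraic closure of $K_\infty$. We set $\deg0=-\infty$, and write $A_{\leq n}$ for the space of polynomials of degree at most $n$. We fix an algebraic closure $\Fb$ of $\FF_q$, with ring of dual numbers $\Fb[\epsilon]$, where $\epsilon^2=0$. Sums and products over the roots of a polynomial are taken in $\Fb$, with multiplicities. The sum of the digits of an integer $e\geq0$ in base $p$ is $\ell_p(e)$.

\subsection{Polynomial functions}\label{subsec: poly}

We use three standard facts.
\begin{itemize}
\item[(P1)] Every function on $\FF_q^N$ with values in an $\FF_q$-vector space is given by a polynomial of total degree at most $(q-1)N$. If the degree is less than $(q-1)N$, the values sum to zero. This is the lemma behind the Chevalley--Warning theorem.
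\item[(P2)] Let $a$ be an $\FF_q$-linear map from $\FF_q^N$ to a commutative $\FF_q$-algebra, and let $0\leq j<q^\nu$. Then $a^j$ is given by a polynomial of degree at most $(q-1)\nu$, because each $a^{q^i}$ is again $\FF_q$-linear.
\item[(P3)] A function $F:\prod_i\FF_{p^{d_i}}\to\Fb$ is given by a unique \emph{reduced} polynomial, of degree less than $p^{d_i}$ in the variable $y_i$. Put $\partial_vF:=F(\cdot+v)-F$. We say that $F$ has \emph{additive degree less than $\delta$} if $\partial_{v_1}\cdots\partial_{v_\delta}F=0$ for all $v_1,\dots,v_\delta$. This holds if and only if every monomial $\prod y_i^{a_i}$ of $F$ satisfies $\sum\ell_p(a_i)<\delta$, because the $y_i^{p^j}$ form a basis of the additive functions.
\end{itemize}

\subsection{Balanced functions}

Until the end of Section~\ref{sec: Mult} we fix $h\geq1$ and put
$$\delta:=(q-1)h.$$

\begin{defn}
A function $F$ from an $\FF_q$-vector space $U$ to an $\FF_p$-vector space is \emph{$h$-balanced} if
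$$\forall u,v_1,\dots,v_h\in U,\quad\sum_{t\in\FF_q^h}F(u+t_1v_1+\dots+t_hv_h)=0.$$
\end{defn}

The identity is automatic when the $v_i$ are linearly dependent, so this agrees with the definition in the introduction. Composition with an affine map preserves the property, and an $h$-balanced function is $(h+1)$-balanced.

\begin{lem}\label{lem: degree}
An $h$-balanced function $F:U\to\Fb$ has additive degree less than $\delta$.
\end{lem}

\begin{proof}
Suppose that $\partial_{v_1}\cdots\partial_{v_\delta}F(u)\neq0$. Then the reduced polynomial of the $h$-balanced function $F(u+\sum y_iv_i)$ on $\FF_q^\delta$ contains a monomial $\prod y_i^{a_i}$ with all $a_i\geq1$. The monoid $(\FF_q,\times)^\delta$ acts by scaling the variables. It preserves the space of $h$-balanced functions, and the reduced monomials are eigenvectors for distinct characters. Hence this monomial is itself $h$-balanced.

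Divide the indices into $h$ groups of size $q-1$. By the pigeonhole principle, the $j$-th group has a non-empty subset $I_j$ with $\sum_{i\in I_j}a_i\equiv0\bmod(q-1)$. Substitute $y_i=t_j$ for $i\in I_j$, and $y_i=1$ for all remaining indices. The sum of the monomial over $t\in\FF_q^h$ is then $(-1)^h$, a contradiction.
\end{proof}

\begin{lem}\label{lem: large}
Let $S$ be a finite set of primes. If an $h$-balanced function on $A$ vanishes at all non-zero polynomials prime to $S$, then it vanishes at every prime of degree at least $h$.
\end{lem}

\begin{proof}
Let $\pfk\in S$ have degree at least $h$, and let $\Pi$ be the product of the other primes in $S$. All elements of $\pfk+\Pi A_{\leq h-1}$ other than $\pfk$ are non-zero and prime to $S$.
\end{proof}

\section{Multiplicative balanced maps}\label{sec: Mult}

\subsection{Finiteness and periodicity}

\begin{lem}\label{lem: finite}
Let $\Phi$ be a multiplicative $h$-balanced map from $A$ to a commutative $\FF_p$-algebra, and let $R$ be the ring spanned by its values.
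\begin{enumerate}
\item For any $\delta$ distinct primes, $R$ is a finite module over the subring $R_0$ generated by their images.
\item If $R$ is finite, then $\Phi$ factors through $A/\mathfrak f$ for some $\mathfrak f\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Label the primes $\qfk_{i,c}$, with $1\leq i\leq h$ and $c\in\FF_q^\times$, and let $\Pi$ be their product. Let $F:A^N\to R$ be any $h$-balanced function such that $F(au)=\Phi(a)F(u)$ for $a\in A$. The degree of a vector is the largest degree of its entries.

Given $u\in A^N$ with $\deg u\geq\deg\Pi$, choose vectors $v_i$ of degree less than $\deg\Pi$ such that, for all $c$,
$$u+cv_i\equiv0\bmod\qfk_{i,c},\qquad v_i\equiv0\bmod\qfk_{j,c}\quad(j\neq i).$$
If $t\in\FF_q^h$ and $t_i\neq0$, then $u+\sum t_jv_j=\qfk_{i,t_i}u'$ with $\deg u'<\deg u$. We have $F(u)=-\sum_{t\neq0}F(u+\sum t_jv_j)$. By induction, $F(u)$ is an $R_0$-linear combination of the $F(u')$ with $\deg u'<\deg\Pi$, whose coefficients do not depend on $F$. Taking $F=\Phi$ proves (1).

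If $R$ is finite, it follows that there are only finitely many such functions $F$ on $A^2$. Among them are the functions $(x,y)\mapsto\Phi(x+by)$ for $b\in A$. Two of these coincide, say for $b\neq b'$, and we may take $\mathfrak f=b-b'$.
\end{proof}

\subsection{Description by rational functions}

\begin{prop}\label{prop: structure}
Let $\Phi=\phi+\epsilon\psi:A\to\Fb[\epsilon]$ be multiplicative and $h$-balanced. Let $S$ be the set of primes at which $\phi$ vanishes.
\begin{enumerate}
\item We have $\#S<\delta$. There is a non-zero $\rho\in\Fb[x]$ of degree at most $q\delta/2$ such that $\phi(\mfk)=\prod_{\mfk(\xi)=0}\rho(\xi)$ for all $\mfk\in A_+$.
\item There are a set $\Sigma\subset\Fb$ and a function $r\in\Fb(x)$ such that
$$\psi(\mfk)=\phi(\mfk)\sum_{\mfk(\xi)=0}r(\xi)\quad\text{for all $\mfk\in A_+$ prime to $S$.}$$
Here $\#\Sigma\leq2\delta^2$, the set of minimal polynomials of the elements of $\Sigma$ is $S$, and the poles of $r$ on $\PP^1$ lie in $\Sigma$ and have order at most $q^{h+1}$.
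\end{enumerate}
\end{prop}

\begin{proof}
Finitely generated subrings of $\Fb[\epsilon]$ are finite, so $\Phi$ factors through some $A/\mathfrak f$ by Lemma~\ref{lem: finite}. By the Chinese remainder theorem $\Phi=\prod_{\qfk\mid\mathfrak f}\Phi_\qfk$, where $\Phi_\qfk=\phi_\qfk+\epsilon\psi_\qfk$ is obtained by setting the other components equal to $1$. Each $\Phi_\qfk$ is multiplicative and $h$-balanced. The element $\Phi_\qfk(0)$ is idempotent. If it is $1$, then $\Phi_\qfk$ is the constant $1$ and we discard it.

For each remaining $\qfk$, choose a root $\alpha=\alpha_\qfk$ and write $\FF_q(\alpha)=\FF_{p^d}$. We identify the completion of $A$ at $\qfk$ with $O:=\FF_{p^d}[\![\pi]\!]$ by $a\mapsto a(\alpha+\pi)$, and view $\Phi_\qfk$ as a locally constant function on $O$. As $\phi_\qfk(0)=0$, the function $\phi_\qfk$ vanishes on $\pi O$. It is trivial on the pro-$p$ group $1+\pi O$. Hence
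$$\phi_\qfk(a)=a(\alpha)^{e_\qfk}\quad\text{with }1\leq e_\qfk\leq p^d-1,$$
and the remaining primes are exactly those of $S$. Lemma~\ref{lem: degree} and (P3) give
\begin{equation}\label{eq: digits}
\sum_{\qfk\in S}\ell_p(e_\qfk)<\delta.
\end{equation}
Write a power of $p$ as $p^j=q^ip^{j'}$ with $p^{j'}\leq q/2$. For $\mfk\in A_+$ we have $\mfk(\alpha)^{p^j}=\prod_{\mfk(\xi)=0}(\alpha^{q^i}-\xi)^{p^{j'}}$. Expanding each $e_\qfk$ in base $p$ proves (1).

For (2), fix $\qfk\in S$ and put $e:=e_\qfk$. We study the homomorphism $L:=\psi_\qfk/\phi_\qfk$ from $O^\times$ to the additive group $\Fb$. It kills $\FF_{p^d}^\times$, and it equals $\psi_\qfk$ on $1+\pi O$.

\smallskip\noindent\emph{The conductor.}
Let $V:=\FF_q\pi+\dots+\FF_q\pi^h$. The polynomial $e_V(X):=\prod_{v\in V}(X+v)$ is additive. Since $\psi_\qfk$ is $h$-balanced,
$$\forall w\in\pi O,\quad0=\sum_{v\in V}L(1+w+v)=L\big(e_V(1)+e_V(w)\big).$$
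For $w\in\pi^{h+1}O$, the series $e_V(w)$ and $w\prod_{v\neq0}v$ have the same leading term. By successive approximation, $e_V$ maps $\pi^{h+1}O$ onto $\pi^NO$, where
$$N:=h+1+\sum_{v\neq0}\ord_\pi v=1+q+\dots+q^h<2q^h.$$
As $e_V(1)$ is a unit, $L$ vanishes on $1+\pi^NO$.

\smallskip\noindent\emph{The rational function.}
For $a\in O^\times$, write $\pi a^{-1}\,da/d\pi=\sum_{t\geq1}w_t(a)\pi^t$. Each $w_t$ is a homomorphism, and $w_t(1+z\pi^t+\cdots)=tz$. Hence the common kernel of the $w_t$ with $t<N$ and $p\nmid t$ is $(O^\times)^p(1+\pi^NO)$. This group is killed by $L$, so
$$L=\sum_{t<N,\ p\nmid t}\ \sum_{0\leq j<d}c_{t,j}\,w_t^{p^j}\quad\text{with }c_{t,j}\in\Fb.$$
For $\mfk\in A_+$ prime to $\qfk$ we have $w_t(\mfk)=-\sum_{\mfk(\xi)=0}(\xi-\alpha)^{-t}$. Frobenius permutes the roots of $\mfk$, so with $p^j=q^ip^{j'}$ as above,
\begin{equation}\label{eq: wt}
w_t(\mfk)^{p^j}=-\sum_{\mfk(\xi)=0}(\xi-\alpha^{q^i})^{-tp^{j'}},\qquad tp^{j'}\leq q^{h+1}.
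\end{equation}

\smallskip\noindent\emph{The number of poles.}
Let $J$ be the set of $j$ such that $c_{t,j}\neq0$ for some $t$. We claim that $\#J\leq2\delta\,\ell_p(e)$. We may assume that $d>2\delta$. Then $p^d>q^{2h}>N$. Suppose that $c_{t,j}\neq0$. The function $(y,z)\mapsto\psi_\qfk(y+z\pi^t)$ on $\FF_{p^d}^2$ is $h$-balanced, and for $y\neq0$ it equals
$$t\,y^e\sum_{\nu<N/t,\ p\nmid\nu}\ \sum_{0\leq i<d}(-1)^{\nu-1}c_{t\nu,i}\,(z/y)^{\nu p^i}.$$
Since $\nu<p^d$ and $p\nmid\nu$, the congruence $\nu p^i\equiv p^j\bmod(p^d-1)$ forces $\nu=1$ and $i=j$. So the coefficient of $z^{p^j}$ in the reduced polynomial agrees, for $y\neq0$, with $tc_{t,j}y^{e'}$, where $0\leq e'<p^d-1$ and $e'\equiv e-p^j\bmod(p^d-1)$. Thus either $e'=0$ or the monomial $y^{e'}z^{p^j}$ occurs. By Lemma~\ref{lem: degree} and (P3), $\ell_p(e')<\delta$.

If the digits of $e$ in the positions $j,\dots,j+\delta-1$, taken modulo $d$, were all zero, then borrowing would make these $\delta$ digits of $e'$ equal to $p-1$. Hence one of these digits of $e$ is non-zero. This leaves at most $\delta\,\ell_p(e)$ possibilities for $j$ and proves the claim.

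\smallskip
We obtain $r$ by combining the formulas \eqref{eq: wt} for all $\qfk\in S$. For each $\qfk$, we put in $\Sigma$ the points $\alpha^{q^i}$ coming from $j\in J$, or the point $\alpha$ if $J$ is empty. The claim and \eqref{eq: digits} give $\#\Sigma\leq2\delta^2$.
\end{proof}

\subsection{Norms along Frobenius orbits}

For $\rho\in\Fb(x)$, put
$$\rho^{[n]}(x):=\rho(x)\rho(x^q)\cdots\rho(x^{q^{n-1}}).$$
The field generated by the coefficients of $\rho$ may have arbitrarily large degree, so Weil's estimate for character sums does not give what we need. The auxiliary polynomials of Stepanov \cite{Ste,Sc} are insensitive to this field.

\begin{prop}\label{prop: norm}
Let $\rho_1,\rho_2\in\Fb[x]$ be non-zero of degree at most $D$, where $D\geq1$ is an integer, and let $q^n\geq192q^2D^2$. Suppose that $\rho_1^{[n]}(\xi)=\rho_2^{[n]}(\xi)\neq0$ for at least $\frac78q^n$ elements $\xi\in\FF_{q^n}$. Then
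$$\rho_1(x)/\rho_2(x)=\kappa\,u(x)/u(x^q)\quad\text{for some $\kappa\in\Fb^\times$ and $u\in\Fb(x)^\times$.}$$
\end{prop}

\begin{proof}
Put $\rho:=\rho_1/\rho_2$. Choose $M=q^e$ with $16D\leq M<16qD$; then $e\leq n$. We look for $a,b\in\Fb[x,y]$, of degree less than $6DM$ in $x$ and at most $3M/4$ in $y$, such that
\begin{equation}\label{eq: Pade}
a(x,y)\,\rho_2^{[e]}(x)\rho_1^{[e]}(y)-b(x,y)\,\rho_1^{[e]}(x)\rho_2^{[e]}(y)\equiv0\bmod(y-x)^M.
\end{equation}
The left side has total degree less than $9DM$, so \eqref{eq: Pade} amounts to at most $9DM^2$ linear conditions. There are more than $9DM^2$ unknowns. Fix a non-zero solution and set
$$P(x):=a(x,x^{q^n})\,\rho_2^{[n]}(x)-b(x,x^{q^n})\,\rho_1^{[n]}(x).$$

Let $\xi$ be one of the given points. In the local ring at $\xi$, modulo $(x-\xi)^M$, we have $x^M\equiv\xi^M$ and $x^{q^n}\equiv\xi$. As $\rho^{[n]}(\xi)=1$, we get
$$\rho^{[n]}(x)=\rho^{[e]}(x)\,\rho^{[n-e]}(x^M)\equiv\frac{\rho^{[e]}(x)}{\rho^{[e]}(\xi)}\equiv\frac{\rho^{[e]}(x)}{\rho^{[e]}(x^{q^n})}.$$
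Putting $y=x^{q^n}$ in \eqref{eq: Pade} shows that $P$ vanishes to order at least $M$ at $\xi$. But
$$\deg P<6DM+\tfrac34Mq^n+Dq^n\leq\tfrac78Mq^n,$$
so $P=0$. The substitution $y=x^{q^n}$ is injective on polynomials of degree less than $q^n$ in $x$. Hence $a$ and $b$ are both non-zero, and $\rho^{[n]}(x)=a(x,x^{q^n})/b(x,x^{q^n})$.

Now $\rho(x)\rho^{[n]}(x^q)=\rho^{[n]}(x)\rho(x^{q^n})$. Therefore the equality
$$\rho_1(x)\,a(x^q,y^q)\,b(x,y)\,\rho_2(y)=\rho_2(x)\,b(x^q,y^q)\,a(x,y)\,\rho_1(y)$$
holds for $y=x^{q^n}$. Both sides have degree less than $12qDM<q^n$ in $x$, so it holds in $\Fb[x,y]$. Comparing the leading coefficients in $y$ gives the result, with $u$ the quotient of the leading coefficients of $a$ and $b$.
\end{proof}

\subsection{Traces along Frobenius orbits}

The function $r$ of Proposition~\ref{prop: structure} has poles of order about $q^h$. An argument like the previous one would need orbits of length about $2h$. The next result halves this length.

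\begin{prop}\label{prop: trace}
Let $\Sigma\subset\Fb$ have at most $2q^2h^2$ elements. Let $r\in\Fb(x)$ be a function whose poles on $\PP^1$ lie in $\Sigma$ and have order at most $q^{h+1}$. Call $\xi\in\Fb$ admissible if none of its conjugates over $\FF_q$ lies in $\Sigma$. Consider the statement
\begin{equation*}
\sum_{0\leq j<n}r(\xi^{q^j})=0\quad\text{for every admissible }\xi\in\FF_{q^n}.\tag{$\mathrm V_n$}
\end{equation*}
If $(\mathrm V_n)$ holds for all $n\leq B(h)$, then it holds for all $n$.
\end{prop}

\begin{proof}
Let $n>B(h)$, and assume $(\mathrm V_{n'})$ for all $n'<n$. Put $s:=\lceil\sqrt h\,\rceil$, $t:=s+2$ and $b:=\lfloor n/t\rfloor$. Then $b\geq s+18$. Write $n=\sum_{i\in\ZZ/t\ZZ}b_i$ with $b_i\in\{b,b+1\}$, and set
$$Z(x):=\prod_{\beta\in\Sigma}\ \prod_{0\leq j\leq n}(x-\beta^{q^j}).$$
We have $(s+2)(s+19)s^4\leq2^{s+13}$ for all $s\geq1$: check $s\leq8$ directly and use induction. Hence $(s+2)(b+1)s^4\leq2^{b-5}$, and
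\begin{equation}\label{eq: degZ}
2\deg Z\leq4q^2(s+2)(b+1)s^4\leq q^{b-1}.
\end{equation}

Consider the $2^t$ vectors $\bc=(c_i)_{i\in\ZZ/t\ZZ}$ with $c_i\in\{b_i-1,b_i\}$. Put $|\bc|:=\sum c_i$ and
$$Y_\bc:=\{(y_i)\in\Fb^{\,\ZZ/t\ZZ}\mid y_{i+1}=y_i^{q^{c_i}}\text{ for all }i\}.$$
The coordinate $y_0$ identifies $Y_\bc$ with $\FF_{q^{|\bc|}}$. We call a point of $Y_\bc$ admissible if $y_0$ is. A polynomial in the $y_i$ is \emph{$\bc$-reduced} if it has degree less than $q^{c_i}$ in each $y_i$. On $Y_\bc$ the $\bc$-reduced monomials become the distinct powers $y_0^a$ with $a<q^{|\bc|}$. So a $\bc$-reduced polynomial which vanishes on $Y_\bc$ is zero.

Fix $i$. Use all the equations of $Y_\bc$ except $y_i=y_{i-1}^{q^{c_{i-1}}}$ to express the coordinates through one free variable $x$:
\begin{equation}\label{eq: chain}
y_i=x,\quad y_{i+1}=x^{q^{c_i}},\quad\dots,\quad y_{i-1}=x^{q^{n_i}},\qquad n_i:=|\bc|-c_{i-1}.
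\end{equation}
With this substitution, define
$$G_i(x):=\prod_lZ(y_l)\cdot\sum_{0\leq j<c_i}r(x^{q^j}).$$
The poles of the sum have order at most $q^{h+c_i}$, and each of them is a zero of $Z(x^{q^{n_i}})$. All zeros of $Z(x^{q^{n_i}})$ have order at least $q^{n_i}$, and $n_i\geq c_i+s(b-1)>c_i+h$. Thus $G_i$ is a polynomial, and it vanishes wherever $Z(y_{i-1})$ does. Since $r$ is regular at infinity, \eqref{eq: degZ} gives
$$\deg G_i\leq(1+q+\dots+q^{n_i})\deg Z<q^{n_i+b-1}.$$
Expanding exponents in the mixed base given by \eqref{eq: chain}, we write $G_i$ uniquely as a polynomial $F_{i,\bc}(y)$ of degree less than $q^{c_l}$ in $y_l$ for $l\neq i-1$. Its degree in $y_{i-1}$ is less than $q^{b-1}$, so it is $\bc$-reduced. By construction, \emph{$F_{i,\bc}$ does not depend on $c_{i-1}$}.

Put $F_\bc:=\sum_iF_{i,\bc}$. At a non-admissible point of $Y_\bc$, all $Z(y_l)$ vanish, and so does $F_\bc$. At an admissible point no $Z(y_l)$ vanishes, and
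$$F_\bc(y)=\prod_lZ(y_l)\cdot\sum_{0\leq j<|\bc|}r(y_0^{q^j}).$$
Hence $(\mathrm V_{|\bc|})$ holds if and only if $F_\bc$ is the zero polynomial. Since each $F_{i,\bc}$ is independent of one coordinate of $\bc$, we have
$$\sum_\bc(-1)^{|\bc|}F_\bc=0.$$
All terms with $|\bc|<n$ vanish by assumption. So the only remaining term vanishes too, and $(\mathrm V_n)$ holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: E}}

\begin{proof}[Proof of (2)]
By Lemma~\ref{lem: finite}, the values of $\phi_1$ and $\phi_2$ generate a domain of finite type over $\FF_p$. It has a homomorphism to $\Fb$ under which any given finite set of non-zero elements stays non-zero. A counterexample would therefore specialize to one over $\Fb$, and we may assume that the $\phi_i$ take values in $\Fb$.

Let $\rho_i$ and $S_i$ be given by Proposition~\ref{prop: structure}~(1). Put $S:=S_1\cup S_2$, $D:=q\delta/2$ and $n:=\lceil2\log_qh\rceil+12$. Then $q^n\geq q^{12}h^2\geq192q^2D^2$. If $\xi\in\FF_{q^{n'}}$ has minimal polynomial $\pfk$, then
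$$\rho_i^{[n']}(\xi)=\phi_i(\pfk)^{n'/\deg\pfk}.$$
For $n'\leq n$, these two values are equal and non-zero unless $\pfk\in S$ or $\pfk\mid\dfk$. The number of $\xi\in\FF_{q^{n'}}$ so excluded is at most
$$2\delta n+2h\leq2qhn\leq2nq^{n/2-5}\leq2q^{n-5}.$$
Proposition~\ref{prop: norm} therefore gives $\rho_1(x)/\rho_2(x)=\kappa\,u(x)/u(x^q)$.

Let $\pfk\notin S$. At each root $\xi$ of $\pfk$ we have $\rho_1\rho_2(\xi)\neq0$, so $\ord_\xi u=q\ord_{\xi^q}u$. Going around the orbit, we see that all these orders are zero. The product over the roots then telescopes to
$$\phi_1(\pfk)/\phi_2(\pfk)=\kappa^{\deg\pfk}.$$
Both $\FF_{q^n}$ and $\FF_{q^{n-1}}$ contain points which were not excluded. Hence $\kappa^n=\kappa^{n-1}=1$, and $\kappa=1$. So $\phi_1=\phi_2$ on the monic polynomials prime to $S$. By Lemma~\ref{lem: finite}~(2), the same holds on all polynomials prime to $S$. Lemma~\ref{lem: large} completes the proof.
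\end{proof}

\begin{proof}[Proof of (1)]
Let $R$ be the ring spanned by the values of $\Phi$, and let $R'$ be the subring in the statement. Put $B:=B(h)$. There are at least $q^B/B\geq\delta$ primes of degree at most $B$, so $R$ is finite over $R'$ by Lemma~\ref{lem: finite}.

It suffices to show that two homomorphisms $R\to\Fb[\epsilon]$ which agree on $R'$ are equal. Indeed, extend scalars from $\FF_p$ to $\Fb$, and let $\mathfrak M$ be a maximal ideal of $R'$. Then $R/\mathfrak MR$ is a finite $\Fb$-algebra with at most one homomorphism to $\Fb[\epsilon]$, so it is spanned by $1$. Nakayama's lemma gives $R/R'=0$.

Let $\phi_i+\epsilon\psi_i$, for $i=1,2$, be the composites of $\Phi$ with two such homomorphisms. We have $B\geq\max(h,2\log_qh+13)$, so $\phi_1$ and $\phi_2$ agree at all primes by (2). They agree on $\FF_q^\times$, hence on $A\setminus\{0\}$, and also at $0$ because they are balanced. Put $\phi:=\phi_1=\phi_2$ and $\psi:=\psi_1-\psi_2$. Then $\phi+\epsilon\psi$ is multiplicative and $h$-balanced. Moreover $\psi$ vanishes on $\FF_q^\times$ and at the primes of degree at most $B$.

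Take $S$, $\Sigma$ and $r$ from Proposition~\ref{prop: structure}. If $\xi\in\FF_{q^n}$ is admissible, its minimal polynomial $\pfk$ is not in $S$, and
$$\sum_{0\leq j<n}r(\xi^{q^j})=\frac{n}{\deg\pfk}\cdot\frac{\psi(\pfk)}{\phi(\pfk)}.$$
Thus $(\mathrm V_n)$ holds for $n\leq B$, and then for all $n$ by Proposition~\ref{prop: trace}. Taking $n=\deg\pfk$ gives $\psi(\pfk)=0$ for every $\pfk\notin S$. So $\psi$ vanishes at all non-zero polynomials prime to $S$. By Lemma~\ref{lem: large} it vanishes at the primes of degree at least $h$, hence at all primes. Therefore $\psi=0$.
\end{proof}

\section{Sturm-type bound for Drinfeld modular forms}\label{sec: DMF}

In this section we fix $k\geq2$ and $\nfk\in A_+$. We put $h:=h(k,\nfk)$ and $G:=\SL_2(A)$.

\subsection{Hecke operators}

Let $M_k$ be the space of Drinfeld modular forms of weight $k$ for all principal congruence subgroups. The group $\GL_2(K)$ acts on it from the right by
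$$(f|g)(z):=(\det g)^{k-1}(cz+d)^{-k}f\left(\frac{az+b}{cz+d}\right),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
We write $f(\infty)$ for the constant term of $f$ at infinity.

For $0\neq m\in A$, let $\Delta_m$ be the set of $2\times2$ matrices over $A$ of determinant $m$. Given a map $F:(A/\nfk)^2\to M_k$ on column vectors and $g\in\Delta_m$, put $(F|g)(x):=F(gx)|g$. Let $\Mcal$ be the space of maps $F$ fixed by $G$. We define operators on $\Mcal$ by
$$T_mF:=\sum_{g\in G\backslash\Delta_m}F|g.$$
Representatives for $G\backslash\Delta_m$ are the matrices $\sm{m/d}{b}{0}{d}$ with $d\in A_+$, $d\mid m$ and $\deg b<\deg d$.

As is well known in characteristic $p$,
\begin{equation}\label{eq: mult}
T_mT_{m'}=T_{mm'}\quad\text{for all non-zero }m,m'\in A.
\end{equation}
Indeed, the cosets $Gg$ correspond to the lattices spanned by the rows of $g$. The multiplicity of a lattice $\Lambda$ on the left side is the number of submodules of $A^2/\Lambda$ of a prescribed index. This is a product of numbers of the form $1+|\pfk|+\dots+|\pfk|^j$, so it is $1$ modulo $p$.

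Let $x_0$ be the first basis vector of $(A/\nfk)^2$. To $f\in M_{k,\mu}(\Gamma_1(\nfk))$ attach the element $F\in\Mcal$ with $F(\gamma^{-1}x_0)=f|\gamma$ for $\gamma\in G$, and $F(x)=0$ for non-primitive $x$. Then $T_mF$ is attached in the same way to a form $T_mf:=(T_mF)(x_0)$. For $\varepsilon\in\FF_q^\times$ we find $T_\varepsilon f=f|\sm100\varepsilon=\varepsilon^{k-1-\mu}f$. For monic $m$ we obtain the usual Hecke operator. In particular, for a form on $\Gamma_0(\nfk)$,
\begin{equation}\label{eq: Tp}
(T_\pfk f)(z)=\pfk^{-1}\sum_{\deg b<\deg\pfk}f\left(\frac{z+b}{\pfk}\right)+\pfk^{k-1}f(\pfk z),
\end{equation}
where the last term is omitted if $\pfk\mid\nfk$.

Fix an affine subspace $\Acal\subset A$ of dimension $h$ with $0\notin\Acal$, and put
$$T_\Acal:=\sum_{m\in\Acal}T_m.$$
We shall prove that $T_\Acal=0$ on $\Mcal$. We call $F\in\Mcal$ \emph{cuspidal} if its values are cusp forms.

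\subsection{The constant terms}

\begin{lem}\label{lem: const}
For every $F\in\Mcal$, the element $T_\Acal F$ is cuspidal.
\end{lem}

\begin{proof}
As $G$ is transitive on $\PP^1(K)$, it suffices to show that $(T_\Acal F)(x)(\infty)=0$ for all $x=(x_1,x_2)$. Put $\beta(x):=F(x)(\infty)$. Then $\beta(x_1+ax_2,x_2)=\beta(x_1,x_2)$ for $a\in A$, and
$$(T_mF)(x)(\infty)=m^{k-1}\sum_{d\in A_+,\ d\mid m}d^{-k}\sum_{b\bmod d}\beta\Big(\frac mdx_1+bx_2,\ dx_2\Big).$$
Let $\gfk:=\gcd(x_2,\nfk)$. As a function of $b$, the summand is periodic modulo $d$ and modulo $\nfk/\gfk$. Since we are in characteristic $p$, the inner sum vanishes unless $d\mid\nfk/\gfk$. Changing $m/d$ by a multiple of $\gfk$ amounts to translating $b$. Hence the double sum depends only on $m$ modulo $\nfk$.

By (P1) and (P2), the function $m\mapsto(T_mF)(x)(\infty)$ is given on $\Acal$ by a polynomial of degree at most $(q-1)(\deg\nfk+\lceil\log_qk\rceil)<(q-1)h$. Its sum over $\Acal$ is therefore zero.
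\end{proof}

\subsection{The cuspidal case}

Let $\sT$ be the Bruhat-Tits tree of $\operatorname{PGL}_2(K_\infty)$. For $r\in\ZZ$, let $v_r$ be the vertex represented by $\sm{\theta^r}001$, and let $e_r$ be the edge from $v_r$ to $v_{r+1}$. These edges form the path from the end $0$ to the end $\infty$. A function $c$ on the oriented edges is \emph{harmonic} if $c(\bar e)=-c(e)$ and if its values on the edges leaving any vertex sum to zero.

We recall the following facts from \cite[II.1.6]{Se}. The half-line $(v_r)_{r\geq0}$ is a fundamental domain for $G$, and all stabilizers are finite. The stabilizer $G_0$ of $e_0$ has order $q(q-1)$, and it permutes transitively the $q$ other edges leaving $v_0$. For $r\geq1$, the $q$ edges leaving $v_r$ other than $e_r$ lie in $G\bar e_{r-1}$. By induction on $r$ we get:
\begin{equation}\label{eq: e0}
\text{each value of a harmonic function is a $\ZZ$-combination of its values on $Ge_0$.}
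\end{equation}

Let $W$ be the space of $\CC_\infty$-valued functions $w(x,P)$, where $x\in(A/\nfk)^2$ and $P\in\CC_\infty[z]$ has degree at most $k-2$, which are linear in $P$. Every $2\times2$ matrix $g$ over $A$ acts on $W$ from the right by
$$(wg)(x,P):=w(gx,P^g),\qquad(z^j)^g:=(dz-b)^j(a-cz)^{k-2-j}.$$
For a map $F:(A/\nfk)^2\to M_k$, taking residues on the annulus attached to an edge $e$ defines a harmonic function $c_F$ with values in $W$:
$$c_F(e)(x,P):=\Res_e\big(P(z)\,F(x)(z)\,dz\big).$$
A change of variable gives $c_{F|g}(e)=c_F(ge)g$. In particular, for $F\in\Mcal$ the function $c=c_F$ is \emph{equivariant}, that is, $c(\gamma e)\gamma=c(e)$ for $\gamma\in G$. Teitelbaum \cite[Theorem~16]{Te} proved that a cusp form of weight $k\geq2$ is determined by these residues. So a cuspidal $F$ with $c_F=0$ is zero.

Let $s$ be a divisor of degree zero on $\PP^1(K)$. Denote by $\langle s,e\rangle$ the sum of its coefficients at the ends towards which $e$ points. This is harmonic in $e$, and $\langle gs,ge\rangle=\langle s,e\rangle$ for $g\in\GL_2(K)$. Put $\bs:=[\infty]-[0]$. If an invertible matrix $M=(x|y)$ has columns $x$ and $y$, then $M\bs=[x]-[y]$.

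\begin{lem}\label{lem: Poincare}
Let $c$ be an equivariant harmonic function with values in $W$, and put $w:=c(e_0)$. Then for every edge $e$,
$$c(e)=-\sum_{\gamma\in G}\langle\bs,\gamma e\rangle\,w\gamma.$$
\end{lem}

\begin{proof}
Only those $\gamma$ for which $\gamma e$ lies on the path from $0$ to $\infty$ contribute, so the sum is finite. The right side is harmonic and equivariant. By \eqref{eq: e0}, it suffices to treat $e=e_0$.

Let $\sigma:=\sm0{-1}10$. The edges of $Ge_0$ on the path are $e_0$ and $\sigma e_0$, with $\langle\bs,e_0\rangle=1$ and $\langle\bs,\sigma e_0\rangle=-1$. Since $w\gamma=c(\gamma^{-1}e_0)$, the right side is
$$-\sum_{\gamma\in G_0}c(e_0)+\sum_{\gamma\in G_0}c(\gamma^{-1}\sigma^{-1}e_0)=-q(q-1)w+(q-1)(-w)=w.\qedhere$$
\end{proof}

Fix $n$ with $\Acal\subset A_{\leq n}$. For $i\in\ZZ$, set
$$U_i:=\left\{\binom ac\in A^2\ \Big|\ \deg a\leq i,\ \deg c\leq n-1-i\right\},\qquad X_i:=\{(x|y)\mid x\in U_i,\ y\in U_{i-1}\}.$$
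For $0\leq i\leq n$, the set $X_i$ is an $\FF_q$-vector space of dimension $2n+2$, and the determinant is a quadratic map $X_i\to A_{\leq n}$. For all other $i$, the matrices in $X_i$ have a zero row.

\begin{lem}\label{lem: Heilbronn}
Given $0\neq m\in A_{\leq n}$ and $g\in\Delta_m$, we have
$$\sum_{i=0}^n\ \sum_{M\in X_i\cap gG}M\bs\equiv-\bs\bmod p.$$
\end{lem}

\begin{proof}
We may let $i$ run over $\ZZ$. The coset $gG$ consists of the matrices of determinant $m$ with columns in the lattice $\Lambda:=gA^2$. Let $x=\binom ac$ be a primitive vector of $\Lambda$. The set $Y$ of $y\in\Lambda$ with $\det(x|y)=m$ is a coset of $Ax$. Put
$$N_i:=\#(Y\cap U_i),\qquad\alpha:=\deg a,\qquad\omega:=n-1-\deg c.$$
Then $x\in U_i$ if and only if $\alpha\leq i\leq\omega$. For such $i$, the vector $x$ is the first column of $N_{i-1}$ matrices in $X_i\cap gG$, and the second column of $N_{i+1}$ matrices in $X_{i+1}\cap gG$. The left side is therefore $\sum_x\nu(x)[x]$, where
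$$\nu(x):=\sum_{\alpha\leq i\leq\omega}(N_{i-1}-N_{i+1}).$$
This sum has finitely many non-zero terms, since $N_i=0$ for $i<0$ if $a=0$, and for $i\geq n$ if $c=0$.

We may assume that $\alpha\leq\omega$, which is automatic if $ac=0$. For $\alpha\leq i\leq\omega$, the set $Y\cap U_i$ is stable under translation by $\FF_qx$, so $q\mid N_i$. Hence
$$\nu(x)\equiv N_{\alpha-1}-N_{\omega+1}\bmod p,$$
where the first term is absent if $a=0$, and the second if $c=0$.

If $a\neq0$, exactly one $y=\binom bd\in Y$ has $\deg b<\alpha$. For this vector $ad=m+bc$ has degree at most $n$, so $y\in U_{\alpha-1}$. Thus $N_{\alpha-1}=1$. In the same way, $N_{\omega+1}=1$ if $c\neq0$. So $\nu(x)$ is congruent to $1$ if $c=0$, to $-1$ if $a=0$, and to $0$ otherwise. Each line contains $q-1$ primitive vectors of $\Lambda$, and the total is $(q-1)\bs\equiv-\bs$.
\end{proof}

\begin{prop}\label{prop: cusp}
If $F\in\Mcal$ is cuspidal, then $T_\Acal F=0$.
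\end{prop}

\begin{proof}
Put $w:=c_F(e_0)$ and let $m\in\Acal$. Lemma~\ref{lem: Poincare} gives
$$c_{T_mF}(e)=\sum_{g\in G\backslash\Delta_m}c_F(ge)g=-\sum_{g\in\Delta_m}\langle\bs,ge\rangle\,wg.$$
For each $g$, replace $-\bs$ by the sum in Lemma~\ref{lem: Heilbronn}, and write $g=M\gamma$ with $\gamma\in G$. Since $\langle M\bs,M\gamma e\rangle=\langle\bs,\gamma e\rangle$, summing over $m\in\Acal$ gives
$$c_{T_\Acal F}(e)=\sum_{i=0}^n\sum_{\gamma\in G}\langle\bs,\gamma e\rangle\,w_i\gamma,\qquad\text{where }w_i:=\sum_{M\in X_i,\ \det M\in\Acal}wM.$$

We show that each $w_i$ is zero. In $A_{\leq n}$, the subspace $\Acal$ is defined by $n+1-h$ affine equations $l_j=0$. The indicator function of the condition $\det M\in\Acal$ is $\prod_j(1-l_j(\det M)^{q-1})$, which has degree at most $2(q-1)(n+1-h)$ on $X_i$.

Fix $x$ and $P$. The vector $Mx\in(A/\nfk)^2$ is given by $2\deg\nfk$ linear forms in $M$. By (P2), $P^M$ has degree at most $2(q-1)\lceil\log_qk\rceil$ in $M$. Hence $w(Mx,P^M)$ has degree at most $2(q-1)(h-1)$ in $M$. So $w_i(x,P)$ is the sum over $X_i$ of a polynomial of degree at most
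$$2(q-1)(n+1-h)+2(q-1)(h-1)=2(q-1)n<(q-1)\dim X_i.$$
By (P1) it is zero. Thus $c_{T_\Acal F}=0$, and Teitelbaum's theorem gives $T_\Acal F=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm: D}]
Let $\mathcal B\subset\GL_2(K)$ be the upper triangular subgroup. For $f\in M_k$, put
$$\Eis f:=\sum_{g\in\mathcal B\backslash\GL_2(K)}\big((f|g^{-1})(\infty)\big)\big|g,$$
where scalars are viewed as constant functions. Each term depends only on $\mathcal Bg$. With representatives in $G$, this is an Eisenstein series $\sum\kappa_{c,d}(cz+d)^{-k}$ over coprime pairs $(c,d)$ modulo $\FF_q^\times$, with periodic coefficients. It converges to an element of $M_k$, and only the term with $c=0$ contributes to its constant term (cf.\ \cite{Go}). So $(\Eis f)(\infty)=f(\infty)$. By construction $\Eis$ commutes with $\GL_2(K)$ and kills cusp forms. Hence $f-\Eis f$ is a cusp form.

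Let $F\in\Mcal$, and apply $\Eis$ to its values. Proposition~\ref{prop: cusp} and Lemma~\ref{lem: const} give
$$T_\Acal F=T_\Acal(F-\Eis F)+\Eis(T_\Acal F)=0.$$

It remains to define $T_0$. Let $V\subset V'$ be finite linear subspaces of $A$ of dimension at least $h$. Then $V'\setminus V$ is a disjoint union of affine subspaces of dimension $h$ which avoid $0$. Hence
$$T_0:=-\sum_{0\neq m\in V}T_m$$
does not depend on $V$, and $m\mapsto T_m$ is now $h$-balanced on $A$. Replacing $V$ by $aV$ and using \eqref{eq: mult}, we get $T_aT_0=T_0$ for $a\neq0$. Then $T_0^2=-(\#V-1)T_0=T_0$. So the map is multiplicative. Restricting it to $M_{k,\mu}(\Gamma_1(\nfk))$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: A} and~\ref{thm: B}]
Apply Theorem~\ref{thm: E}~(1) to the map $m\mapsto T_m$, whose values on $\FF_q^\times$ lie in $\FF_q$. Apply Theorem~\ref{thm: E}~(2) to $\phi_i(m):=\lambda_i(T_m)$, with $\dfk:=\nfk_1\nfk_2$.
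\end{proof}

\subsection{Optimality}\label{subsec: optimal}

We use the eigenforms of Petrov \cite[Theorems~1.3 and~2.3]{Pe}. Let $j\geq1$. Suppose that $k-2j$ is a positive multiple of $q-1$, and that $k-j$ is divisible by a power of $p$ which is at least $j$. Then there is a non-zero cusp form $f_{k,j}$ of level $1$, weight $k$ and type $j\bmod(q-1)$ such that, in the normalization \eqref{eq: Tp},
$$T_\pfk f_{k,j}=\pfk^{j-1}f_{k,j}\quad\text{for every prime }\pfk.$$

\subsubsection{The level}
Let $\nfk$ be a prime. Put $f:=f_{q+1,1}$ and $f'(z):=f(\nfk z)$. In level $\nfk$, every $T_\pfk$ with $\pfk\neq\nfk$ fixes both $f$ and $f'$. By \eqref{eq: Tp} we have $T_\nfk f'=0$ and $T_\nfk f=f-\nfk^qf'\neq0$. So $T_\nfk$ is not a polynomial in the other $T_\pfk$, even over $\CC_\infty$. A prime of norm $|\nfk|$ is therefore needed in Theorem~\ref{thm: A}.

\subsubsection{The weight}
Let $\lfk$ be a prime and put $k:=(q+1)|\lfk|$. The forms $f_{k,1}$ and $f_{k,|\lfk|}$ have the same weight and type. Their eigenvalues $1$ and $\pfk^{|\lfk|-1}$ are congruent modulo $\lfk$ exactly when $\pfk\neq\lfk$. So $T_\lfk$ is not a polynomial over $A$ in the other $T_\pfk$. In level $1$, a prime of norm $k/(q+1)$ is therefore needed in Theorem~\ref{thm: A}.

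\subsubsection{Systems of eigenvalues}
Suppose that $q>2$. Let $\Pi$ be the product of the primes of degree at most $d$, so that $\deg\Pi\leq2q^d$. By Weil's estimate for primes in arithmetic progressions, there is a prime $\lfk\equiv1\bmod\Pi$ of even degree $O(q^d)$. Put $j:=1+(|\lfk|-1)/(q-1)$ and $k:=j+u|\lfk|$, where $2\leq u\leq q$ and $u\equiv j\bmod(q-1)$.

Modulo $\lfk$, the eigenvalue of $T_\pfk$ on $f_{k,j}$ is the $(q-1)$-th power residue symbol of $\pfk$. By the reciprocity law it equals $1$ when $\deg\pfk\leq d$, but it differs from $1$ for infinitely many $\pfk$. All eigenvalues of $f_{q+1,1}$ are $1$, and $h(k,1)=O(q^d)$. So the bound in Theorem~\ref{thm: B} cannot be lowered below $\log_qh-O(1)$.

\section{Sturm-type bound for harmonic cochains over \texorpdfstring{$\ZZ$}{Z}}\label{sec: Har}

Fix $\nfk\in A_+$ of degree at least $3$. Put $b:=b(\nfk)$, $h:=b+2$ and $\TT:=\TT_\ZZ(\nfk)$. This ring is a free $\ZZ$-module of finite rank, spanned by the $T_\mfk$. Let $\eta$ be the character of $K_\infty$ given by $\eta(\sum a_i\pi_\infty^i):=\zeta^{\operatorname{Tr}_{\FF_q/\FF_p}(a_1)}$, where $\zeta\in\CC$ is a primitive $p$-th root of unity. Write $e(r,u)$ for the edge represented by $\sm{\pi_\infty^r}u01$.

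Let $f\in\Hcal_0(\nfk)$ have Fourier coefficients $c_\mfk(f)$, normalized as in \cite{AW}. Put $c_{\varepsilon\mfk}(f):=c_\mfk(f)$ for $\varepsilon\in\FF_q^\times$, and $c_0(f):=0$. We use three known facts.
\begin{itemize}
\item[(H1)] \cite[Section~3.2]{AW} For all $n\in\ZZ$ and $u\in K_\infty$,
$$f\big(e(n+2,u)\big)=q^{-n}\sum_{a\in A_{\leq n}}c_a(f)\,\eta(au).$$
\item[(H2)] \cite[Theorem~3.17]{Ge} For every additive map $\lambda:\TT\to\QQ$, there is an $f\in\Hcal_0(\nfk)$ with $c_\mfk(f)=\lambda(T_\mfk)$ for all $\mfk\in A_+$.
\item[(H3)] \cite[Lemma~4.3 and proof of Corollary~4.7]{AW} Let $w_\nfk:=\sm0{-1}\nfk0$. Up to orientation, every edge in $\GL_2(A)e_0$ is $\Gamma_0(\nfk)$-equivalent to an edge $w_\nfk e(r,u)$ with $r\leq b+2$.
\end{itemize}
The argument of Armana and Wei bounds the denominators of $f$ as follows.

\begin{lem}\label{lem: denominators}
Let $\Lambda$ be a subring of $\QQ$. If $c_\mfk(f)\in\Lambda$ for all $\mfk\in A_+$ with $\deg\mfk\leq b$, then $q^bf$ takes values in $\Lambda$.
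\end{lem}

\begin{proof}
The sums $\sum_{\varepsilon\in\FF_q^\times}\eta(\varepsilon x)$ are integers. So (H1) gives $q^bf(e(r,u))\in\Lambda$ for $r\leq b+2$. By (H3), the $\Gamma_0(\nfk)$-invariant harmonic function $e\mapsto q^bf(w_\nfk e)$ takes values in $\Lambda$ on $\GL_2(A)e_0$. By \eqref{eq: e0}, it does so on all edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
Inverting (H1) gives, for $a\in A_{\leq n}$,
\begin{equation}\label{eq: inversion}
c_a(f)=q^{-1}\sum_{u\in\pi_\infty O_\infty/\pi_\infty^{n+2}O_\infty}f\big(e(n+2,u)\big)\,\eta(-au).
\end{equation}

Suppose first that an additive map $\lambda:\TT\to\QQ$ takes values in $\ZZ[1/p]$ on the $T_\mfk$ with $\deg\mfk\leq b$. By (H2), Lemma~\ref{lem: denominators} and \eqref{eq: inversion}, all its values lie in $\ZZ[1/p,\zeta]\cap\QQ=\ZZ[1/p]$. By duality, these $T_\mfk$ span $\TT[1/p]$ over $\ZZ[1/p]$.

Next define $\Phi:A\to\TT/p\TT$ by $\Phi(\varepsilon\mfk):=T_\mfk$ and $\Phi(0):=0$. The Hecke relations give $T_{\pfk^{r+1}}\equiv T_\pfk T_{\pfk^r}\bmod p\TT$, so $\Phi$ is multiplicative. We claim that it is $h$-balanced.

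Let $\Acal\subset A_{\leq n}$ be an affine subspace of dimension $h$. Let $\lambda:\TT\to\ZZ$ be additive, with associated cochain $f$. By Lemma~\ref{lem: denominators}, $q^bf$ is integer-valued. For each $u$, the sum $\sum_{a\in\Acal}\eta(-au)$ is either zero or $q^h$ times a power of $\zeta$. So \eqref{eq: inversion} gives
$$\sum_{a\in\Acal}c_a(f)\in q^{h-1-b}\,\ZZ[\zeta]\cap\ZZ=q\ZZ.$$
Since $\lambda$ is arbitrary, $\sum_{a\in\Acal}\Phi(a)=0$, as claimed.

Let $\TT'$ be the subring generated by the $T_\pfk$ with $\deg\pfk\leq B(h)$. It contains the $T_\mfk$ with $\deg\mfk\leq b$, so $\TT/\TT'$ is a finite $p$-group. Theorem~\ref{thm: E}~(1) gives $\TT=\TT'+p\TT$. Hence $\TT'=\TT$. The last assertion follows from Theorem~\ref{thm: E}~(2), with $\dfk:=\nfk$.
\end{proof}

\begin{thebibliography}{DTV}

\bibitem[AS]{AS} A.~Agashe and W.~Stein, appendix to J.-C.~Lario and R.~Schoof, \emph{Some computations with Hecke rings and deformation rings}, Experiment. Math. \textbf{11} (2002).

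\bibitem[Ar1]{Ar1} C.~Armana, \emph{Coefficients of Drinfeld modular forms and Hecke operators}, J. Number Theory \textbf{131} (2011).

\bibitem[Ar2]{Ar2} C.~Armana, \emph{Une base explicite de symboles modulaires sur les corps de fonctions}, arXiv:1402.5243.

\bibitem[Ar3]{Ar3} C.~Armana, \emph{Non-perfect pairings between Hecke algebra and modular forms over function fields}, arXiv:2408.11473.

\bibitem[AW]{AW} C.~Armana and F.-T.~Wei, \emph{Sturm-type bounds for modular forms over function fields}, arXiv:2003.00815.

\bibitem[B\"o1]{Bo1} G.~B\"ockle, \emph{An Eichler-Shimura isomorphism over function fields between Drinfeld modular forms and cohomology classes of crystals}, preprint, 2002.

\bibitem[B\"o2]{Bo2} G.~B\"ockle, \emph{Hecke characters associated to Drinfeld modular forms}, Compos. Math. \textbf{151} (2015).

\bibitem[DTV]{DTV} A.~Djament, A.~Touz\'e and C.~Vespa, \emph{D\'ecompositions \`a la Steinberg sur une cat\'egorie additive}, arXiv:1904.09190.

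\bibitem[EK]{EK} H.~Esnault and M.~Kerz, \emph{A finiteness theorem for Galois representations of function fields over finite fields (after Deligne)}, Acta Math. Vietnam. \textbf{37} (2012).

\bibitem[Ge]{Ge} E.-U.~Gekeler, \emph{Analytical construction of Weil curves over function fields}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995), 27--49.

\bibitem[Go]{Go} D.~Goss, \emph{$\pi$-adic Eisenstein series for function fields}, Compositio Math. \textbf{41} (1980).

\bibitem[Me]{Me} L.~Merel, \emph{Universal Fourier expansions of modular forms}, in Lecture Notes in Math. \textbf{1585}, Springer, 1994.

\bibitem[Pe]{Pe} A.~Petrov, \emph{$A$-expansions of Drinfeld modular forms}, J. Number Theory \textbf{133} (2013); arXiv:1207.6479.

\bibitem[Sc]{Sc} W.~M.~Schmidt, \emph{Equations over finite fields: an elementary approach}, Lecture Notes in Math. \textbf{536}, Springer, 1976.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

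\bibitem[Ste]{Ste} S.~A.~Stepanov, \emph{On the number of points of a hyperelliptic curve over a finite prime field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969).

\bibitem[Stu]{Stu} J.~Sturm, \emph{On the congruence of modular forms}, in Lecture Notes in Math. \textbf{1240}, Springer, 1987.

\bibitem[Te]{Te} J.~Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. \textbf{4} (1991).

\end{thebibliography}

\end{document}
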